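\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\rE}{\mathrm E}
\newcommand{\rP}{\mathrm P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bEW}{\beta_{\mathrm{EW}}}

\begin{document}

\title[The Edwards--Wilkinson threshold for long-range noise]
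{The Edwards--Wilkinson threshold for stochastic heat and KPZ equations
with long-range noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stochastic heat equation and the KPZ equation in dimension
$d\ge3$, driven by Gaussian noise that is white in time and whose spatial
covariance decays like $|x|^{-\theta}$ with $2<\theta<d$. For small coupling,
Gerolla, Hairer and Li proved that the large-scale fluctuations are those of the
additive equation, and left open whether this limit breaks down at larger
coupling. We show that it does, at a critical coupling which lies strictly
between the $L^2$ threshold and the weak disorder threshold. Below this coupling
the Gaussian limit holds. From there to the end of the weak disorder phase we
determine the exact fluctuation exponent.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
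Let $d\ge3$ and $2<\theta<d$. We study the It\^o equation
\begin{equation}\label{eq:she}
\partial_tu=\tfrac12\Delta u+\beta u\,\xi,\qquad u(0,\cdot)=1,
\end{equation}
on $\R^d$, together with $h=\log u$, the Cole--Hopf solution of the KPZ equation.
Here $\beta>0$, and $\xi$ is a centered Gaussian noise with
\[
\E\,\xi(t,x)\xi(s,y)=\delta(t-s)R(x-y).
\]
Throughout, $R$ is smooth, positive definite and strictly positive, and
$|x|^\theta R(x)\to1$ as $|x|\to\infty$. An example is
$R(x)=(1+|x|^2)^{-\theta/2}$. Let $\cU$ solve the Edwards--Wilkinson equation
$\partial_t\cU=\frac12\Delta\cU+\beta\xi$, $\cU(0,\cdot)=0$, with the same noise.
For a bounded measurable function $g$ with compact support and
$\star\in\{u,h,\cU\}$, we consider the centered spatial averages
\[
X_L^\star=L^{-d}\int_{\R^d}g(x/L)\big[\star(L^2,x)-\E\star(L^2,x)\big]\dd x .
\]

The variable $u(t,x)$ has the same law as the partition function $W_t$ of a
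directed polymer, which is a positive martingale (see
Section~\ref{se:solution}). The $L^2$ threshold and the weak disorder threshold
are
\[
\beta_2=\sup\{\beta:\sup_t\E W_t^2<\infty\},\qquad
\beta_c=\sup\{\beta:\Prob(W_\infty>0)>0\}.
\]
We also set
\[
p^*(\beta)=\sup\{p\ge1:\sup_t\E W_t^p<\infty\},\qquad
p_\theta=\frac{d+2}{d+1-\theta/2}\in\Big(1+\frac2d,\,2\Big).
\]
Our main result describes the averages in three ranges of the coupling. We write
$P_t$ for the semigroup generated by $\frac12\Delta$.

\begin{theorem}\label{thm:main}
There is a unique $\bEW$ with $p^*(\bEW)=p_\theta$, and
\[
0<\beta_2<\bEW<\beta_c<\infty .
\]
The following limits hold as $L\to\infty$.
\begin{enumerate}
\item\label{it:clt} When $\beta<\bEW$ and $\star\in\{u,h\}$, we have
\[
L^{\theta/2-1}\,\E|X_L^\star-X_L^\cU|\to0 .
\]
In particular $L^{\theta/2-1}X_L^\star\to\mathcal N(0,\sigma^2)$ in law, where
\begin{equation}\label{eq:sigma}
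\sigma^2=\beta^2\int_0^1\!\int_{\R^{2d}}
\frac{P_sg(x)P_sg(y)}{|x-y|^\theta}\dd x\dd y\dd s .
\end{equation}
\item\label{it:heavy} When $\bEW\le\beta<\beta_c$, $\star\in\{u,h\}$, $g\ge0$ and
$\int g>0$, we have
\[
\frac{\log|X_L^\star|}{\log L}\to-\Big(d-\frac{d+2}{p^*(\beta)}\Big)
\quad\text{in probability}.
\]
\item\label{it:strong} When $\beta\ge\beta_c$, $g\ge0$ and $\int g>0$, we have
$\log|X_L^u|/\log L\to0$ in probability.
\end{enumerate}
\end{theorem}

Let us explain the three parts.

In part~\eqref{it:clt}, the average $X_L^u$ is asymptotic to its first Wiener
chaos $X_L^\cU$. This remains true for $\beta_2<\beta<\bEW$, although there the
second moment of $u$ grows exponentially in time and the chaos series cannot be
controlled in $L^2$. Since the convergence is in $L^1$, it holds jointly for
finitely many test functions and, after changing $L$ and $g$, for finitely many
macroscopic times.

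In part~\eqref{it:heavy}, the fluctuations come from rare peaks. The space-time
region seen by the average contains about $L^{d+2}$ unit boxes, and the highest
peak among them has mass about $L^{(d+2)/p^*}$. The first chaos contributes a
mass of order $L^{d+1-\theta/2}$. The two agree exactly when $p^*=p_\theta$.

In part~\eqref{it:strong}, the fluctuations no longer decay like any power of
$L$. Parts~\eqref{it:heavy} and~\eqref{it:strong} show that the range in
part~\eqref{it:clt} cannot be extended past $\bEW$.

\begin{corollary}\label{co:fail}
Let $g\ge0$ with $\int g>0$. For every $\beta>\bEW$, we have
$L^{\theta/2-1}|X_L^u|\to\infty$ in probability. The same holds for $X_L^h$ when
$\bEW<\beta<\beta_c$.
\end{corollary}

The position of $\bEW$ is a consequence of the following description of $p^*$.

\begin{theorem}\label{thm:pstar}
We have $0<\beta_2<\beta_c<\infty$. On $[\beta_2,\beta_c]$ the function $p^*$ is
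continuous and strictly decreasing, with $p^*(\beta_2)=2$ and
$p^*(\beta_c)=1+2/d$.
\end{theorem}

\begin{remark}
In part~\eqref{it:heavy} we obtain the exponent but not a limit law. In
particular, we do not decide whether $L^{\theta/2-1}X_L^\star$ converges at the
single point $\beta=\bEW$. We make no claim about $X_L^h$ for $\beta\ge\beta_c$.
\end{remark}

Our results belong to two lines of work, which we now describe.

\subsection{Edwards--Wilkinson limits in dimension three and higher}
For compactly supported $R$, Gaussian fluctuations of $u$ and $h$ were proved at
small coupling in \cite{GRZ,MU,DGRZ}. They were extended to all $\beta<\beta_2$ in
\cite{CNN}, and in \cite{LZ} for lattice polymers. The limiting variance there
involves the two-point function of the stationary solution and diverges at
$\beta_2$.

The range $2<\theta<d$ was treated by Gerolla, Hairer and Li, in \cite{GHL1} for
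the heat equation and in \cite{GHL2} for the KPZ equation. These are the results
closest to ours. They show that the long-range correlations survive in the limit
and that the convergence holds in probability. They allow nonlinear noise
coefficients or other transforms of $u$, and covariances which change sign, and
they work in H\"older topologies. On the other hand, they need $\beta$ small,
since the proofs use uniform moment bounds of order two and higher. The
introduction of \cite{GHL1} leaves open whether the fluctuation limit ceases to
hold at larger $\beta$. Theorem~\ref{thm:main} answers this question for
\eqref{eq:she} and locates the transition. Unlike in the short-range case, it
occurs strictly above $\beta_2$.

As $\theta\downarrow2$, the exponent $p_\theta$ tends to $1+2/d$. The borderline
decay $\theta=2$ is of a different nature: it leads to the scale-invariant
equation of \cite{MT}, and strong disorder holds at every $\beta>0$ \cite{CRW}.

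\subsection{Moments of directed polymers}
For lattice polymers in an independent environment, Junk \cite{J1} showed that
$p^*$ determines the fluctuation exponent beyond the $L^2$ phase. His exponent is
the one in part~\eqref{it:heavy}. The lattice counterpart of
Theorem~\ref{thm:pstar}, and the moment bounds for point-to-point partition
functions, are due to Junk and Lacoin \cite{J2,JL1,JL2,JL3}. These works use the
independence of the environment in space, which is not available here.

For correlated environments, Lacoin \cite{La} proved that $\beta_c>0$ when
$\theta>2$. Recently Hong, Xiong and Xu \cite{HXX} proved, for
$R(x)=(1+|x|^2)^{-\theta/2}$, that $\beta_c>\beta_2$ and that weak disorder holds
at $\beta_c$. Theorem~\ref{thm:pstar} contains these two facts, which we do not
claim as new. For Theorem~\ref{thm:main} uniform integrability is not enough,
and we need the precise behavior of $p^*$.

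\section{Preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(\Prob)$ and $G_t$ for the kernel of
$P_t$. Constants $c,C$ may change from line to line.

\subsection{Solution theory}\label{se:solution}
Let $(\cF_t)$ be the filtration of $\xi$. Let $B,B'$ be independent standard
Brownian motions, independent of $\xi$, with expectation $\rE$. Put
\[
e_t(B)=\exp\Big(\beta\int_0^t\xi(\mathrm ds,B_s)-\tfrac12\beta^2R(0)t\Big),\qquad
O_t=\int_0^tR(B_s-B'_s)\dd s .
\]
Then $W_t=\rE\,e_t(B)$ and $\E[e_t(B)e_t(B')]=e^{\beta^2O_t}$. We write
$W^*=\sup_tW_t$.

Let $U_{s,t}(x,y)$ be the fundamental solution of \eqref{eq:she} from $(s,x)$ to
$(t,y)$. It equals $G_{t-s}(y-x)$ times the average of the exponential weight
over Brownian bridges. It depends only on the noise in $[s,t]$ and satisfies the
Chapman--Kolmogorov identity. Set $Z_t=U_{0,t}(0,0)/G_t(0)$. The noise is
invariant under translations, time reversal and shears, so
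\begin{equation}\label{eq:laws}
u(t,x)\overset{\rm law}=W_t,\qquad
U_{s,t}(x,y)/G_{t-s}(y-x)\overset{\rm law}=Z_{t-s}.
\end{equation}
Hence $\|W_t\|_p\le\|Z_t\|_p$ for $p\ge1$. By Jensen's inequality, all positive
and negative moments of $W_t$ and $Z_t$ are bounded, locally uniformly in
$(t,\beta)$.

For adapted $f$, the integral $\iint f(s,y)\,\xi(\mathrm ds,\mathrm dy)$ has
quadratic variation $\cE(f)^2$, where
\[
\cE(f)^2=\int\!\!\int_{\R^{2d}}f(s,x)f(s,y)R(x-y)\dd x\dd y\dd s .
\]
The functional $\cE$ is a seminorm. Since $R\ge0$, we have $\cE(f)\le\cE(f')$
whenever $|f|\le f'$. If $v_s=v(s,\cdot)$ is a solution of the equation in
\eqref{eq:she}, then $s\mapsto P_{t-s}v_s(x)$ is a martingale with integrand
$\beta G_{t-s}(x-y)v(s,y)$.

For $\beta'<\beta$, the variables $W_t$ and $X_L^u$ at coupling $\beta'$ are the
images of those at coupling $\beta$ under the Ornstein--Uhlenbeck operator with
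correlation $\beta'/\beta$. This operator is an $L^1$ contraction and is
hypercontractive \cite[Section~1.4]{Nu}. Therefore
\begin{equation}\label{eq:mono}
\beta^2(p^*(\beta)-1)\text{ is nonincreasing in $\beta$,}\qquad
\E|X_L^u|\text{ is nondecreasing in $\beta$}.
\end{equation}

\subsection{Technical lemmas}
The first lemma is a form of the small deviation inequality of \cite{PV}. See
\cite{LX} for related uses with polymers.

\begin{lemma}\label{le:convex}
Let $F$ be $\log W_t$ or $\log Z_t$, or let it be $X_L^u$ or $X_L^h$ with $g\ge0$.
If $\Prob(|F-a|\le b)\ge c$ for some $a\in\R$ and $b,c>0$, then
$\Prob(F\le a-rb)\le Ce^{-r^2/C}$ for all $r\ge0$, where $C$ depends only on $c$.
\end{lemma}

\begin{proof}
Expand $\xi$ in an orthonormal basis, and replace $W_t$, $Z_t$ or $u$ by its
conditional expectation given the first $n$ coordinates. This is a log-convex
function of these coordinates. So $F$ is a limit in probability of convex
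functions of finite Gaussian vectors. After doubling $b$ and halving $c$, we may
assume that $F$ is such a function.

Let $\Phi$ be the standard normal distribution function. By Ehrhard's inequality
\cite{Eh}, $\Psi(s)=\Phi^{-1}(\Prob(F\le s))$ is concave. We may assume
$\Psi(a-2b)>-\infty$. The hypothesis gives $\Psi(a-2b)\le\Phi^{-1}(1-c)$ and
$\Psi(a+b)-\Psi(a-2b)\ge c$. Hence $\Psi(a-(2+3r)b)\le\Phi^{-1}(1-c)-cr$.
\end{proof}

We record two consequences. Since $\E W_t=\E Z_t=1$, for $Y\in\{W,Z\}$ we have
\begin{equation}\label{eq:neg}
\inf_t\Prob(Y_t\ge c)>0\text{ for some }c>0\quad\Longrightarrow\quad
\sup_t\|1/Y_t\|_k<\infty\text{ for all }k .
\end{equation}
Since $X_L^\star$ is centered, $\E|X_L^\star|$ is twice the mean of its negative
part. So for $g\ge0$ and any $b_L>0$,
\begin{equation}\label{eq:smallball}
\E|X_L^\star|/b_L\to\infty\quad\Longrightarrow\quad
|X_L^\star|/b_L\to\infty\text{ in probability}.
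\end{equation}

Next we construct the ground state at the $L^2$ threshold.

\begin{lemma}\label{le:ground}
We have $0<\beta_2<\infty$, and $\sup_t\E W_t^2=\infty$ at $\beta=\beta_2$. There
is an even function $\phi\in C_b^2(\R^d)$ with $(\Delta+\beta_2^2R)\phi=0$ and
$\phi(y)\asymp(1+|y|)^{2-d}$.
\end{lemma}

\begin{proof}
Let $Kf=(-\Delta)^{-1}(Rf)$. The process $B-B'$ has generator $\Delta$, so
$\sup_t\E W_t^2=\sum_n\beta^{2n}K^n1(0)$. Since $\theta>2$, the operator $K$ maps
bounded functions to $C_0(\R^d)$ and is compact on $C_0(\R^d)$. It is positive
and has spectral radius $\varrho>0$. The Krein--Rutman theorem gives $\phi>0$ in
$C_0(\R^d)$ with $K\phi=\varrho\phi$, and we may symmetrize $\phi$. As
$K^n1(0)\ge c\varrho^n$, the series converges exactly when $\beta^2\varrho<1$.
Thus $\beta_2^2=1/\varrho$.

By composition of Riesz kernels, a bound $|f|\le C(1+|y|)^{-a}$ with $a\ge0$ gives
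$|Kf|\le C(1+|y|)^{-a'}$ for every $a'<\min(a+\theta-2,d-2)$, and also for
$a'=d-2$ if $a+\theta>d$. Finitely many iterations give the upper bound on
$\phi$. The lower bound follows from $\phi=K\phi/\varrho$, and the regularity from
Schauder estimates.
\end{proof}

The following estimate replaces the It\^o isometry when $p<2$. A \emph{box of
size $r$} is a product $I\times Q$ of an interval of length $r^2$ and a cube of
side $r$. Put
\[
\bar f(s,Q)=\frac1{|Q|}\int_Qf(s,y)\dd y,\qquad
[f]_{I,Q}=\Big(\frac1{|I|}\int_I\bar f(s,Q)^2\dd s\Big)^{1/2},
\]
\[
\omega_\rho(Q)=\Big(1+\frac{\operatorname{dist}(0,Q)}\rho\Big)^{-d-1},\qquad
\zeta(p)=\min\Big\{\frac\theta2-1,\ d-\frac{d+2}p\Big\}.
\]
Note that $\zeta(p)>0$ exactly when $p>1+2/d$. For $f\ge0$, we define
$\cE_\ell(f)$ like $\cE(f)$, with $R(x)\1_{|x|\le\ell}$ in place of $R(x)$.

\begin{lemma}\label{le:scales}
Let $1<p\le2$, and let $\rho\ge1$ be a power of $2$. Let $f\ge0$ be a random
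function which vanishes outside a time interval of length $\rho^2$. Assume
$\|[f]_{I,Q}\|_p\le A\,\omega_\rho(Q)$ for all boxes of size $r\in[1,\rho]$. Then
\[
\|\cE(f)\|_p\le CA\rho^{d-\zeta(p)}\log(2\rho).
\]
If $p>p_\theta$, the logarithm can be omitted, and for $1\le\ell\le\rho/2$,
\[
\|\cE_\ell(f)\|_p\le CA\rho^{d+1-\theta/2}(\ell/\rho)^\kappa,\qquad
\kappa=d+1-\frac\theta2-\frac{d+2}p>0 .
\]
\end{lemma}

\begin{proof}
For $r=1,2,4,\dots$, define the seminorm
\[
N_r(f)=\Big(\int\sum_Q\Big(\int_Qf(s,y)\dd y\Big)^2\dd s\Big)^{1/2},
\]
where $Q$ runs over the dyadic cubes of side $r$. We have
$R(x)\le C\sum_rr^{-\theta}\1_{|x|\le r}$, and two points at distance at most $r$
lie in equal or adjacent cubes. Hence $\cE(f)\le C\sum_rr^{-\theta/2}N_r(f)$. The
same bound holds for $\cE_\ell(f)$ with the sum restricted to $r\le2\ell$.

Let $r\le\rho$, and cut the time interval into $(\rho/r)^2$ intervals $I$. Then
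$N_r(f)^2=r^{2d+2}\sum_{I,Q}[f]_{I,Q}^2$. As $p\le2$,
\[
\E N_r(f)^p\le r^{(d+1)p}\sum_{I,Q}\E[f]_{I,Q}^p\le CA^pr^{(d+1)p}(\rho/r)^{d+2}.
\]
Thus $r^{-\theta/2}\|N_r(f)\|_p\le CA\rho^{(d+2)/p}r^\kappa$, with $\kappa$ as in
the statement but of either sign. For $r>\rho$, the triangle inequality over the
dyadic cubes of side $\rho$ gives $\|N_r(f)\|_p\le CA\rho^{d+1}$. Summing over $r$
completes the proof.
\end{proof}

\begin{lemma}\label{le:smooth}
Let $p>1$. Let $v\ge0$ be a solution of the equation in \eqref{eq:she} such that
$\|v(s,y)\|_p\le N$ for all $s\in[s_0,s_1]$ and $y\in\R^d$. For every box
$I\times Q$ of any size,
\begin{equation}\label{eq:box}
\Big\|\sup_{s\in I\cap[s_0,s_1]}\bar v(s,Q)\Big\|_p\le CN .
\end{equation}
If $1+2/d<p\le2$, $T\ge1$ and $t=s_1+T$, then
\begin{equation}\label{eq:smooth}
\|P_Tv_{s_1}(x)-P_{t-s_0}v_{s_0}(x)\|_p\le C_0\beta T^{-\zeta(p)/4}N .
\end{equation}
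The constants depend only on $d,R,p$.
\end{lemma}

\begin{proof}
Let $I=[a,a+r^2]$ and let $y_Q$ be the center of $Q$. For $s\in I$ we have
$\bar v(s,Q)\le CP_{a+2r^2-s}v_s(y_Q)$, and the right side is a martingale. Doob's
inequality gives \eqref{eq:box}.

For \eqref{eq:smooth} we may take $x=0$. By the Burkholder--Davis--Gundy (BDG)
inequality, the left side is at most $C\beta\|\cE(f)\|_p$, where
$f(s,y)=G_{t-s}(y)v(s,y)\1_{[s_0,s_1]}(s)$. Split $f$ according to
$t-s\in[\rho^2/4,\rho^2)$, where $\rho>\sqrt T$ is a power of $2$. By
\eqref{eq:box}, each piece satisfies the hypothesis of Lemma~\ref{le:scales} with
$A=CN\rho^{-d}$. It remains to sum $\rho^{-\zeta(p)}\log(2\rho)$ over $\rho$.
\end{proof}

\section{Proof of Theorem~\ref{thm:pstar}}

\subsection{Reduction to four propositions}
We say that the $q$-th moment \emph{grows exponentially} if
$\liminf_tt^{-1}\log\E W_t^q>0$.

\begin{proposition}\label{pr:open}
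Let $1+2/d<p\le2$, and assume $\sup_t\|W_t\|_p<\infty$ at coupling $\beta$. Then
the same holds for all couplings close to $\beta$. Moreover,
$\sup_t\|Z_t\|_p<\infty$.
\end{proposition}

\begin{proposition}\label{pr:beta2}
At $\beta=\beta_2$, we have $\sup_t\|W_t\|_p<\infty$ for every $p<2$.
\end{proposition}

\begin{proposition}\label{pr:growth}
Let $q>1$. Either the $q$-th moment grows exponentially, or
$\E W_t^q\le Ct^{dq/2}$ for all $t\ge3$, with $C$ locally bounded in $\beta$. If
$\beta>\beta_2$ and $q>p^*(\beta)$, the first alternative holds.
\end{proposition}

\begin{proposition}\label{pr:peaks}
Assume that $\Prob(W_\infty>0)>0$ and that the $q$-th moment grows exponentially
for some $q>1$. Let $0<a<(d+2)/q$. With probability tending to one as
$L\to\infty$, there are an integer $s\in[0,L^2/10]$ and $z\in\Z^d$ with $|z|\le L$
such that $P_1u_s(z)\ge L^a$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:pstar}]
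Lemma~\ref{le:ground} and Proposition~\ref{pr:beta2} give $p^*(\beta_2)=2$. By
Proposition~\ref{pr:open}, $p^*>1$ slightly above $\beta_2$, so $\beta_c>\beta_2$.

We claim that $p^*(\beta)\ge1+2/d$ whenever $\beta>\beta_2$ and
$\Prob(W_\infty>0)>0$. If not, Propositions~\ref{pr:growth} and~\ref{pr:peaks}
produce a peak $P_1u_s(z)\ge L^a$ with some $a>d$. For such $(s,z)$ we have
$G_1(y-z)\le CL^dG_{L^2-s}(y)$. So the mean one martingale $P_{L^2-s}u_s(0)$
exceeds $cL^{a-d}$ with probability tending to one. This contradicts Doob's
inequality.

The claim and \eqref{eq:mono} show that $\beta_c^2\le d\beta_2^2/2$, that
$p^*>1+2/d$ below $\beta_c$, and that $p^*$ is strictly decreasing on
$[\beta_2,\beta_c]$. Proposition~\ref{pr:open} gives right continuity on
$[\beta_2,\beta_c)$.

For left continuity, let $\beta\in(\beta_2,\beta_c]$ and
$1<q<\lim_{\beta'\uparrow\beta}p^*(\beta')$. The polynomial bound in
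Proposition~\ref{pr:growth} holds at every $\beta'<\beta$, and hence at $\beta$.
The last assertion of that proposition gives $q\le p^*(\beta)$.

In particular $p^*(\beta_c)\ge1+2/d$. If the inequality were strict,
Proposition~\ref{pr:open} would give weak disorder above $\beta_c$.
\end{proof}

\begin{remark}
Several devices below come from earlier work. In Proposition~\ref{pr:beta2} we
size-bias as in \cite{Bi} and compare with a disordered pinning model, as in
\cite{JL3,HXX}. We then use fractional moments, coarse graining and a quadratic
change of measure, a method developed in \cite{GLT,BT,BS}. In
Proposition~\ref{pr:growth}, the use of a two-particle functional to force
localization goes back to \cite{CH}. Its combination with a supermultiplicative
bound follows \cite{J1,JL1,JL2}, and \cite{HXX} also builds the test function
from the ground state. Proposition~\ref{pr:open} rests on Lemma~\ref{le:scales}
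and on inequality \eqref{eq:split} below, neither of which needs independence in
space.
\end{remark}

\subsection{Proof of Proposition~\ref{pr:open}}
Put $\gamma=p-1$ and
\[
\eps(\lambda,T)=\E\Big[W_T^{2-p}\,
\big(\rE[e_T(B)e_T(B')\1_{O_T>\lambda}]\big)^\gamma\Big].
\]

\emph{Step 1: $\sup_T\eps(\lambda,T)\to0$ as $\lambda\to\infty$.}
Let $F(x)=1-e^{-x}$ and $N_T=\rE[e_T(B)e_T(B')F(O_T/\lambda)]$, with
$\lambda\ge1$. We have $\1_{x>1}\le2F(x)$, $N_T\le W_T^2$ and $W^*\in L^p$. By
dominated convergence, it suffices to show that $\sup_TN_T\to0$ in probability.

Recall that
$\mathrm d\langle W\rangle_t=\beta^2\rE[e_t(B)e_t(B')R(B_t-B_t')]\dd t$. By
It\^o's formula and $R\ge0$, the drift of $N$ lies between $0$ and
$(1+\beta^{-2})\dd\langle W\rangle$, and
$\mathrm d\langle N\rangle\le4W^2\dd\langle W\rangle$. Both $W^*$ and
$\langle W\rangle_\infty$ are finite. Hence $\sup_{T\ge r}|N_T-N_r|\to0$ in
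probability as $r\to\infty$, uniformly in $\lambda$. For fixed $r$, we have
$\sup_{T\le r}N_T\le(W^*)^2rR(0)/\lambda$. This proves the claim.

\emph{Step 2: a splitting inequality.}
Let $f\ge0$ be a random function independent of the noise in $[0,T]$, with
$\sup_y\|f(y)\|_p\le N$. Put $Y=\rE[e_T(B)f(B_T)]$. We claim that
\begin{equation}\label{eq:split}
\E Y^p\le e^{\beta^2\lambda}\|P_Tf(0)\|_p^p+\eps(\lambda,T)N^p .
\end{equation}
For fixed $B$, write $Y=\rE_{B'}[e_T(B')f(B'_T)]=Y_1(B)+Y_2(B)$, according to
whether $O_T\le\lambda$ or $O_T>\lambda$. As $\gamma\le1$,
\[
Y^p\le\rE_B\big[e_T(B)f(B_T)\big(Y_1(B)^\gamma+Y_2(B)^\gamma\big)\big].
\]
In the first term we average over the noise first. Since $e_T(B)$ is a
probability density, Jensen's inequality gives
\[
\E[e_T(B)Y_1(B)^\gamma\mid f]
\le\big(\rE_{B'}[e^{\beta^2O_T}\1_{O_T\le\lambda}f(B'_T)]\big)^\gamma
\le e^{\beta^2\lambda}(P_Tf(0))^\gamma .
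\]
In the second term we average over $f$ first. By the inequalities of H\"older and
Minkowski, the average of $f(B_T)Y_2(B)^\gamma$ is at most
$N^p(\rE_{B'}[e_T(B')\1_{O_T>\lambda}])^\gamma$. Jensen's inequality for the
probability measure $e_T(B)\rP(\mathrm dB)/W_T$ now yields \eqref{eq:split}.

\emph{Step 3: conclusion.}
Let $\eps_0=2^{-d-2}$. By Step~1 we can choose $\lambda$, and then $T\ge1$, so that
\[
\eps(\lambda,T)<\eps_0,\qquad
2e^{\beta^2\lambda}\big(C_0\beta T^{-\zeta(p)/4}\big)^p<\eps_0 .
\]
For fixed $\lambda$ and $T$ both left sides are continuous in $\beta$, so these
inequalities persist at nearby couplings. At any such coupling, let $v\ge0$ be a
solution with $\|v(s,y)\|_p\le N$ for $s\in[s_0,t-T]$ and all $y$. By time
reversal, \eqref{eq:split} applies to $v(t,0)$ with $f=v_{t-T}$. Together with
\eqref{eq:smooth}, it gives
\begin{equation}\label{eq:boot}
\|v(t,0)\|_p^p\le2e^{\beta^2\lambda}\|P_{t-s_0}v_{s_0}(0)\|_p^p+2\eps_0N^p .
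\end{equation}
Taking $v=u$, $s_0=0$ and $N=\|W_t\|_p$ shows that $\|W_t\|_p$ is bounded.

Next let $t\ge2T$, $s_0=t/2$ and $v(s,y)=U_{0,s}(0,y)/G_t(0)$. By \eqref{eq:laws}
we may take $N=2^{d/2}b_t$, where $b_t=\sup_{s\le t}\|Z_s\|_p<\infty$. Also
$P_{t/2}v_{t/2}(0)\le2^{d/2}W_{t/2}$. So \eqref{eq:boot} gives
$\|Z_t\|_p^p\le C+b_t^p/2$, and $b_t$ is bounded. \qed

\subsection{Proof of Proposition~\ref{pr:beta2}}
Here $\beta=\beta_2$, and we may assume $\gamma=p-1\in(2/3,1)$.

\subsubsection{Comparison with a pinning model}
Let $Y$ be the diffusion with generator $\Delta$. By Khasminskii's lemma, there
is a closed ball $\cC$ centered at $0$ such that
\begin{equation}\label{eq:khas}
\sup_y\rE_y\exp\Big(d\beta^2\int_0^\infty(R\1_{\cC^c})(Y_s)\dd s\Big)\le2 .
\end{equation}
Let $b^2=\beta^2\min_{2\cC}R>0$. For a one-dimensional Brownian motion $w$ under
$\Prob$, put
\[
\Theta_{s,t}=\exp\Big(b\int_s^t\1_\cC(Y_r)\dd w_r
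-\frac{b^2}2\int_s^t\1_\cC(Y_r)\dd r\Big).
\]
By the Cameron--Martin formula,
$\E W_t^p=\rE_B\E\big(\rE_{B'}[e^{\beta^2O_t}e_t(B')]\big)^\gamma$. For fixed $B$,
the covariance of the field $B'\mapsto\beta\int_0^t\xi(\mathrm ds,B'_s)$ dominates
pointwise that of $B'\mapsto b\int_0^t\1_\cC(B'_s-B_s)\dd w_s$. Kahane's
inequality \cite{Ka} states that decreasing the covariance of a centered Gaussian
field $\Gamma$ increases $\E(\int e^{\Gamma-\E\Gamma^2/2}\dd m)^\gamma$, for any
finite measure $m$. Using it, and then Jensen's inequality in $B$, we get
\begin{equation}\label{eq:pin}
\E W_t^p\le\E\Big(\rE_0\big[e^{\beta^2\int_0^tR(Y_s)\mathrm ds}\,
\Theta_{0,t}\big]\Big)^\gamma
=\phi(0)^\gamma\,\E\Big(\rE_0^\phi\big[\Theta_{0,t}/\phi(Y_t)\big]\Big)^\gamma .
\end{equation}
Here $\rP_y^\phi$ is the Doob transform, with density
$e^{\beta^2\int_0^tR(Y_s)\mathrm ds}\phi(Y_t)/\phi(y)$ up to time $t$. Its
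generator is $\mathcal Lf=\phi^{-1}(\Delta+\beta^2R)(\phi f)$.

Let $\sigma_s=\inf\{t\ge s:Y_t\in\cC\}$ and $\ell_t=\int_0^t\1_\cC(Y_s)\dd s$. Put
$\alpha=1/2$ if $d=3$, and $\alpha=3/4$ if $d\ge4$.

\begin{lemma}\label{le:doob}
Uniformly in $y\in\cC$, $s\ge0$, $t\ge1$ and integers $n\ge1$,
\begin{gather}
\rE_y^\phi[1/\phi(Y_s)]\le C(1+s)^{(d-2)/2},\qquad
\rE_y^\phi\ell_s\le C(1+s)^{(d-2)/2},\label{eq:d1}\\
\rP_y^\phi(\sigma_s>s+t)\le C\big((1+s)/t\big)^{(d-2)/2},\label{eq:d2}\\
\rP_y^\phi(\ell_t\le cn)\le C/n+Cnt^{-\alpha}.\label{eq:d3}
\end{gather}
\end{lemma}

\begin{proof}
The function $f=(1+|y|^2)/\phi\asymp(1+|y|)^d$ satisfies
$\mathcal Lf\le C/\phi\le Cf^{1-2/d}$. Hence $\rE_y^\phi f(Y_s)\le C(1+s)^{d/2}$,
and Jensen's inequality gives the first bound in \eqref{eq:d1}. The second
follows from the first, because $\mathcal L(1/\phi)=\beta^2R/\phi\ge c\1_\cC$.

By H\"older's inequality and \eqref{eq:khas}, for every $z\in\R^d$,
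\[
\rP_z^\phi(\sigma_0>t)\le\frac2{\phi(z)}
\big(\rE_z\phi(Y_t)^{d/(d-1)}\big)^{(d-1)/d}\le\frac C{\phi(z)}\,t^{-(d-2)/2}.
\]
The Markov property at time $s$ and \eqref{eq:d1} give \eqref{eq:d2}.

Let $\tau_0=0$ and $\tau_{j+1}=\sigma_{\tau_j+1}$. By \eqref{eq:d2},
$\rE_y^\phi[(\tau_{j+1}-\tau_j)\wedge t]\le Ct^{1-\alpha}$, so
$\rP_y^\phi(\tau_n>t)\le Cnt^{-\alpha}$. Given the past up to $\tau_j$, the time
spent in $\cC$ during $[\tau_j,\tau_j+1]$ has mean at least some $2c>0$.
Chebyshev's inequality for martingale differences gives \eqref{eq:d3}.
\end{proof}

\subsubsection{The one-block estimate}
For a probability measure $\nu$ on $[0,T]\times\cC$, let $\rP_\nu^\phi$ be the law
of $Y$ started at a time and place $(s,y)$ drawn from $\nu$. Put
$M=\rE_\nu^\phi\Theta_{s,2T}$.

\begin{lemma}\label{le:block}
We have $\eta(T):=\sup_\nu\E M^\gamma\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
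Let $\tilde\Prob=M\cdot\Prob$. For any event $A$, H\"older's inequality gives
\[
\E M^\gamma\le\Prob(A)^{1-\gamma}+\tilde\Prob(A^c)^\gamma .
\]
Under $\tilde\Prob$, the process $w$ is a Brownian motion plus the drift
$b\1_\cC(Y)$, where $Y$ is independent of this Brownian motion and has law
$\rP_\nu^\phi$. Let $\ell(I)$ be the time spent by $Y$ in $\cC$ during $I$, and let
$\ell=\ell([0,2T])$. All estimates below are uniform in $\nu$.

If $d\ge4$, then \eqref{eq:d3} shows that $\ell\ge cT^{7/10}$ with probability
tending to one. So $A=\{w_{2T}\ge T^{3/5}\}$ suffices.

Let $d=3$ and $n=\lfloor\frac12\log_2T\rfloor$. Let $\mathcal I_k$ be the
partition of $[0,2T]$ into $2^k$ equal intervals, let $w(I)$ be the increment of
$w$ on $I$, and put
\[
H=\sum_{k=1}^n2^{-k/2}\sum_{I\in\mathcal I_k}\Big(\frac{w(I)^2}{|I|}-1\Big),
\qquad A=\{H\ge n^{3/4}\}.
\]
Under $\Prob$, the terms with indices $k$ and $k'$ are centered and have
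covariance $2^{1-|k-k'|/2}$. Hence $\E H^2\le Cn$ and $\Prob(A)\to0$.

Under $\tilde\Prob$, we have $H=H_0+\Sigma+H_1$, where $H_0$ has the law of $H$
under $\Prob$ and
\[
\Sigma=\sum_{k=1}^n\Sigma_k,\qquad
\Sigma_k=2^{-k/2}\sum_{I\in\mathcal I_k}\frac{b^2\ell(I)^2}{|I|}.
\]
Given $Y$, the cross term $H_1$ is a centered Gaussian with standard deviation at
most $2\sum_k2^{-k/4}\Sigma_k^{1/2}\le C\Sigma^{1/2}$. It therefore suffices to
show that $n/\Sigma$ is tight.

Let $N_k$ be the number of $I\in\mathcal I_k$ with $\ell(I)>0$. Two applications
of the Cauchy--Schwarz inequality give
\[
\Sigma\ge\frac{b^2\ell^2}{2T}\sum_{k=1}^n\frac{2^{k/2}}{N_k}
\ge\frac{b^2\ell^2}{2T}\cdot\frac{n^2}{\sum_k2^{-k/2}N_k}.
\]
By \eqref{eq:d3}, $T/\ell^2$ is tight. Also by \eqref{eq:d3}, if $T$ is large and
$Y$ visits $\cC$ during $I$, then it spends an expected time at least
$c|I|^{1/2}$ in $\cC$ during $I$ and the next interval. Summing over $I$ and using
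\eqref{eq:d1}, we get $c(2^{-k}T)^{1/2}\rE_\nu^\phi N_k\le CT^{1/2}$. Thus
$\rE_\nu^\phi N_k\le C2^{k/2}$, and $n/\Sigma$ is tight.
\end{proof}

\subsubsection{Coarse graining}
Put
\[
F_{\nu,t}=\rE_\nu^\phi[\1_{s\le t}\,\Theta_{s,t}/\phi(Y_t)],\qquad
A_t=\sup_\nu\sup_{t'\le t}\E F_{\nu,t'}^\gamma .
\]
By \eqref{eq:d1}, $A_t$ is finite. By \eqref{eq:pin}, it suffices to bound $A_t$
uniformly in $t$ for one value of $T$.

Let $t>2T$, and split $F_{\nu,t}$ according to $\sigma=\sigma_{2T}$. By
\eqref{eq:khas}, the part with $\sigma>t$ has mean at most
$2\rE_\nu^\phi[1/\phi(Y_{2T})]\le C_T$. For $m\ge2$, let
\[
M_m=\rE_\nu^\phi[\Theta_{s,2T}\1_{mT\le\sigma<(m+1)T}].
\]
We have $\Theta_{2T,\sigma}=1$. By the strong Markov property, the part with
$\sigma\le t$ and $mT\le\sigma<(m+1)T$ equals $M_mF'_{\nu_m,t-mT}$. Here $\nu_m$ is
the law of $(\sigma-mT,Y_\sigma)$ under the normalized weight which defines $M_m$,
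and $F'$ is built from the increments of $w$ after time $mT$. These increments
are independent of $(M_m,\nu_m)$. Since $x\mapsto x^\gamma$ is subadditive,
\[
A_t\le C_T+A_t\sup_\nu\sum_{m\ge2}\E M_m^\gamma .
\]
By concavity, Lemma~\ref{le:block} and \eqref{eq:d2},
\[
\sum_{2^j\le m<2^{j+1}}\E M_m^\gamma
\le2^{j(1-\gamma)}\,\E\Big(\sum_{m\ge2^j}M_m\Big)^\gamma
\le2^{j(1-\gamma)}\min\{\eta(T),C2^{-j\gamma/2}\}.
\]
As $\gamma>2/3$, the sum over $j\ge1$ tends to zero as $T\to\infty$. For large $T$
it is at most $1/2$, and then $A_t\le2C_T$. \qed

\subsection{Proof of Proposition~\ref{pr:growth}}
Write $m(t)=\E W_t^q$, which is nondecreasing in $t$.

\subsubsection{The dichotomy}
Define
\[
S_{s,t}(z)=\int_{\R^{2d}}G_1(x-z)G_1(y-z)\log U_{s,t}(x,y)\dd x\dd y,\qquad
S_T=S_{0,T}(0).
\]
Since $G_1\le1$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\log\int f\ge\int G_1(x-z)\log f(x)\dd x
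\end{equation}
for positive $f$. By the Chapman--Kolmogorov identity, it follows that
$S_{r,t}(z)\ge S_{r,s}(z)+S_{s,t}(z)$. We claim that for $T\ge3$,
\begin{equation}\label{eq:SW}
cT^{-dq/2}m(T)\le\E e^{qS_T}\le m(T),
\end{equation}
with $c>0$ locally uniform in $\beta$.

The upper bound follows from $e^{S_T}\le\iint G_1(x)U_{0,T}(x,y)\dd x\dd y$. For
the lower bound, put
\[
V=\iint G_1(x')U_{1,T-1}(x',y')G_1(y')\dd x'\dd y' .
\]
Minkowski's inequality, conditionally on the noise in $[1,T-1]$, gives
\[
G_T(0)\|W_T\|_q\le\|U_{0,T}(0,0)\|_q\le\|Z_1\|_q^2\|V\|_q .
\]
Let $\pi$ be the probability measure proportional to the integrand of $V$. By
Jensen's inequality,
\[
\log U_{0,T}(x,y)\ge\log V+\int\Big(\log\frac{U_{0,1}(x,x')}{G_1(x')}
+\log\frac{U_{T-1,T}(y',y)}{G_1(y')}\Big)\pi(\mathrm dx',\mathrm dy').
\]
We have $\E\log Z_1\ge-\beta^2R(0)/2$ and
$\int G_1(x)\log(G_1(x'-x)/G_1(x'))\dd x=-d/2$. So the conditional mean of $S_T$,
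given the noise in $[1,T-1]$, is at least $\log V-d-\beta^2R(0)$. This proves
\eqref{eq:SW}.

If $\E e^{qS_T}>1$ for some $T\ge3$, then $m(nT)\ge(\E e^{qS_T})^n$ grows
exponentially. Otherwise \eqref{eq:SW} gives the polynomial bound.

\subsubsection{Moments above $p^*$}
Let $\beta>\beta_2$, and assume that $m$ does not grow exponentially. We show that
$\Prob(W^*\ge A)\le CA^{-q}$, which implies $q\le p^*(\beta)$.

For a probability measure $\nu$ on $\R^d$, let $W_t^\nu$ be the partition function
with $B_0$ distributed as $\nu$. Let $\mu_t$ be the law of $B_t$ under the weight
$e_t(B)/W_t^\nu$. We call $\nu$ \emph{$\delta$-localized} if
$\sup_xP_1\nu(x)\ge\delta$.

\emph{Step 1: localized large values are rare.}
If $\nu$ is $\delta$-localized, then $P_1\nu\ge\delta/2$ on a cube $Q$ whose side
depends only on $\delta$. For $t\ge1$, let $W'(y)=\int U_{1,t}(y,x)\dd x$. By the
conditional Jensen inequality, $\|W_t^\nu\|_q\ge\frac\delta2\|\int_QW'\|_q$. By
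Minkowski's inequality and stationarity,
\[
\|W_t\|_q\le\|Z_1\|_q\Big\|\int G_1W'\Big\|_q\le C_\delta\Big\|\int_QW'\Big\|_q .
\]
Hence $\E(W_t^\nu)^q\ge c_\delta m(t)$.

Let $\tau$ be the first time at which $W_\tau\ge A$ and $\mu_\tau$ is
$\delta$-localized. The strong Markov property gives
$m(t+T)\ge c_\delta A^q\,\Prob(\tau\le T)\,m(t)$ for all $t\ge1$ and $T>0$. Since
$m$ does not grow exponentially,
\begin{equation}\label{eq:loc}
\Prob(\tau<\infty)\le c_\delta^{-1}A^{-q}.
\end{equation}

\emph{Step 2: without localization, $W$ hardly moves.}
Fix $0<2a<\theta-2$. Then $-\Delta(1+|y|^2)^{-a}\ge c(1+|y|)^{-2-2a}$, which exceeds
$(1+\beta^2)R$ outside a ball. Also
$(\Delta+\beta^2R)\phi=(\beta^2-\beta_2^2)R\phi>0$. So for a large constant $C_1$,
the even function $\psi=C_1\phi-(1+|y|^2)^{-a}$ satisfies
\[
(\Delta+\beta^2R)\psi\ge R .
\]
Since $\psi$ is bounded and vanishes at infinity, there is $\eps(\delta)$, tending
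to zero with $\delta$, such that $\|\psi*\mu\|_\infty\le\eps(\delta)$ whenever $\mu$
is not $\delta$-localized.

Start from any $\nu$, and put
\[
J_t=\iint\psi(x-y)\mu_t(\mathrm dx)\mu_t(\mathrm dy),\qquad
I_t=\iint R(x-y)\mu_t(\mathrm dx)\mu_t(\mathrm dy).
\]
By It\^o's formula, the drift of $J_t$ is
\[
\iint\Big[(\Delta\psi+\beta^2R\psi)(x-y)
-4\beta^2(\psi*\mu_t)(x)R(x-y)\Big]\mu_t(\mathrm dx)\mu_t(\mathrm dy)
+3\beta^2J_tI_t .
\]
Up to the first time $\tau'$ at which $\mu_t$ is $\delta$-localized, this is at
least $(1-7\beta^2\eps(\delta))I_t$, and $|J_t|\le\eps(\delta)$. For small
$\delta$, optional stopping gives $\E\int_0^{\tau'}I_t\dd t\le4\eps(\delta)$. Now
$\log W^\nu=\mathcal M-\langle\mathcal M\rangle/2$ for a martingale $\mathcal M$
with $\mathrm d\langle\mathcal M\rangle_t=\beta^2I_t\dd t$. So we can fix $\delta$
such that, for every $\nu$,
\begin{equation}\label{eq:still}
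\Prob\Big(\sup_{t\le\tau'}|\log W_t^\nu|\ge\log2\Big)\le2^{-q-1}.
\end{equation}

\emph{Step 3: conclusion.}
Restart the polymer when $W$ first reaches $A\ge1$. If $W^*\ge2A$, then either the
event in \eqref{eq:still} occurs for the restarted polymer, or $\mu_t$ is
$\delta$-localized at a time when $W_t\ge A/2$. By \eqref{eq:loc},
\[
\Prob(W^*\ge2A)\le2^{-q-1}\Prob(W^*\ge A)+CA^{-q}.
\]
Induction over $A=2^n$ gives $\Prob(W^*\ge A)\le CA^{-q}$. \qed

\subsection{Proof of Proposition~\ref{pr:peaks}}
Choose $q'>q$ and $a'>a$ with $a'q'<d+2$. By \eqref{eq:SW},
$\E e^{qS_T}\to\infty$. If we had $\Prob(S_T\ge r)\le e^{-q'r}$ for all $r>0$, then
$\E e^{qS_T}\le q'/(q'-q)$. So there are an integer $T$ and $r>0$ with
\[
\pi:=\Prob(S_T\ge r)>e^{-q'r}.
\]
Fix $\eps>0$. Since $R$ vanishes at infinity, the Gaussian noise is mixing under
spatial shifts. So there is an integer $k$ such that
\[
\Prob\big(S_{0,T}(0)\ge r,\ S_{0,T}(z)\ge r\big)\le(1+\eps)\pi^2
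\qquad\text{for }|z|\ge k .
\]

Let $n=\lceil a'r^{-1}\log L\rceil$. The interval $[0,L^2/10]$ contains at least
$cL^2/\log L$ slabs $[jnT,(j+1)nT]$. Call $z$ \emph{good} for a slab if
$S_{iT,(i+1)T}(z)\ge r$ for each of its $n$ subintervals $[iT,(i+1)T]$. Let $N$ be
the number of good $z\in k\Z^d$ with $|z|\le L$ in a given slab. By independence
in time,
\[
\E N\ge cL^d\pi^n\ge cL^{d-a'q'},\qquad \E N^2\le\E N+(1+\eps)^n(\E N)^2 .
\]
Thus $\Prob(N>0)\ge\frac12\min\{\E N,(1+\eps)^{-n}\}$. For small $\eps$, this is at
least $L^{-2+c}$ when $L$ is large. Different slabs are independent, so with
probability tending to one some slab $[s_0,s]$ has a good point $z$.

For this slab, \eqref{eq:jensen} and superadditivity give
\[
\log P_1u_s(z)\ge\int G_1(y-z)\log u(s,y)\dd y
\ge a'\log L+\int G_1(x-z)\log u(s_0,x)\dd x .
\]
Since $\Prob(W_\infty>0)>0$, \eqref{eq:neg} shows that all negative moments of $u$
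are uniformly bounded. By Jensen's and Markov's inequalities, the last integral
is below $-(a'-a)\log L$ with probability smaller than any power of $L$. A union
bound over $(s_0,z)$ completes the proof. \qed

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{co:fail}}

\subsection{Martingale representation}
In this section $t=L^2$, $g_L=g(\cdot/L)$ and
\[
M_s(x)=P_{t-s}u_s(x)=\E[u(t,x)\mid\cF_s].
\]
The Malliavin derivative of $u(t,x)$ at $(s,y)$ is $\beta u(s,y)U_{s,t}(y,x)$. As
in \cite{GHL2}, we use the Clark--Ocone formula \cite[Section~1.3]{Nu}. It gives
\[
X_L^\star=\beta L^{-d}\int_0^t\!\int D^\star(s,y)\,\xi(\mathrm ds,\mathrm dy),
\]
where $D^\cU(s,y)=P_{t-s}g_L(y)$, $D^u=uD^\cU$, and
\[
D^h(s,y)=u(s,y)\int g_L(x)\,
\E\Big[\frac{U_{s,t}(y,x)}{u(t,x)}\,\Big|\,\cF_s\Big]\dd x .
\]
Theorem~\ref{thm:main} will follow from three propositions.

\begin{proposition}\label{pr:upper}
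Let $1+2/d<p<\min(p^*(\beta),2)$. For $\star\in\{u,h,\cU\}$, the conclusions of
Lemma~\ref{le:scales} hold for $f=|D^\star|$, with $L\le\rho<2L$ and $A$
independent of $L$.
\end{proposition}

\begin{proposition}\label{pr:first}
If $p^*(\beta)>p_\theta$ and $\star\in\{u,h\}$, then
$L^{-(d+1-\theta/2)}\cE(D^\star-D^\cU)\to0$ in probability.
\end{proposition}

\begin{proposition}\label{pr:lower}
Let $\beta_2<\beta<\beta_c$, $g\ge0$ and $\int g>0$. If $0<a<(d+2)/p^*(\beta)$ and
$\star\in\{u,h\}$, then $L^{d-a}\,\E|X_L^\star|\to\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{co:fail}]
The existence, uniqueness and position of $\bEW$ follow from
Theorem~\ref{thm:pstar} and \eqref{eq:mono}.

Let $\beta<\bEW$. By Proposition~\ref{pr:upper} with $p>p_\theta$, the quantity in
Proposition~\ref{pr:first} is bounded in $L^p$. It therefore tends to zero in
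$L^1$, and the BDG inequality gives the first limit in part~\eqref{it:clt}. The
variable $L^{\theta/2-1}X_L^\cU$ is Gaussian. Its variance is \eqref{eq:sigma} with
$L^\theta R(L(x-y))$ in place of $|x-y|^{-\theta}$, and it tends to $\sigma^2$ by
dominated convergence.

Let $\bEW\le\beta<\beta_c$. Proposition~\ref{pr:upper} and the BDG inequality give
$\|X_L^\star\|_p\le CL^{-\zeta(p)}\log L$. As $p\uparrow p^*(\beta)$, the exponent
$\zeta(p)$ tends to $d-(d+2)/p^*(\beta)$. This is the upper bound in
part~\eqref{it:heavy}. The lower bound follows from Proposition~\ref{pr:lower} and
\eqref{eq:smallball}.

Let $\beta\ge\beta_c$. Clearly $\E|X_L^u|\le2\int g$. Applying
Proposition~\ref{pr:lower} at couplings close to $\beta_c$, and then
\eqref{eq:mono}, we get $L^\eps\,\E|X_L^u|\to\infty$ for every $\eps>0$. Now
\eqref{eq:smallball} gives part~\eqref{it:strong}.

The corollary follows, since $d-(d+2)/p^*(\beta)<\theta/2-1$ for $\beta>\bEW$.
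\end{proof}

The following lemma lets us treat $u$ and $h$ together.

\begin{lemma}\label{le:twosided}
Let $\beta<\beta_c$. Uniformly in $0\le s<t$ and $x,y\in\R^d$,
\[
c\,\frac{G_{t-s}(x-y)}{M_s(x)}
\le\E\Big[\frac{U_{s,t}(y,x)}{u(t,x)}\,\Big|\,\cF_s\Big]
\le C\,\frac{G_{t-s}(x-y)}{M_s(x)} .
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:pstar} and Proposition~\ref{pr:open}, $Z_r$ is bounded in $L^p$
for some $p>1$. Hence $\inf_r\Prob(Z_r\ge1/2)>0$, and by \eqref{eq:neg} all negative
moments of $Z_r$ are bounded.

Given $\cF_s$, the ratio $u(t,x)/M_s(x)$ is a convex combination of variables with
the law of $Z_{t-s}$. So its conditional negative moments are bounded too, and
H\"older's inequality gives the upper bound. By the Cauchy--Schwarz inequality,
the conditional expectation is at least
$\big(\E\,U_{s,t}(y,x)^{1/2}\big)^2/M_s(x)$. This gives the lower bound.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:upper}}
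Let $V(x)=\sup_{s\le t}1/M_s(x)\ge1$. We have
$1/M_s(x)\le\E[1/u(t,x)\mid\cF_s]$. So all moments of $V(x)$ are bounded, by
\eqref{eq:neg} and Doob's inequality. By Lemma~\ref{le:twosided},
\[
|D^\star|\le Cf,\qquad f(s,y)=(1+u(s,y))\,P_{t-s}(|g_L|V)(y)\,\1_{[0,t]}(s).
\]
It suffices to show that $\|[f]_{I,Q}\|_p\le C\omega_L(Q)$ for boxes of size
$r\le2L$.

Let $I'\subset[0,t]$ be an interval of length at most $r^2$ on which
$t-s\ge r^2/4$, and put $\tau=\sup_{s\in I'}(t-s)$. On $I'\times Q$ we have
$t-s\ge\tau/5$, and so $G_{t-s}(x-y)\le CG_{2\tau}(x-y_Q)$. Therefore
\[
\sup_{s\in I'}\bar f(s,Q)\le C\,P_{2\tau}(|g_L|V)(y_Q)
\Big(1+\sup_{s\in I'}\bar u(s,Q)\Big).
\]
Every $L^k$ norm of the first factor is at most
$C_kP_{2\tau}|g_L|(y_Q)\le C_k\omega_L(Q)$. We apply \eqref{eq:box} to the second
factor, with an exponent in $(p,p^*(\beta))$. H\"older's inequality then gives
\begin{equation}\label{eq:whitney}
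\Big\|\sup_{s\in I'}\bar f(s,Q)\Big\|_p\le C\omega_L(Q).
\end{equation}

This handles the part of $I$ where $t-s\ge r^2/4$. Split the rest according to
$t-s\in[r_j^2/4,r_j^2)$, where $r_j=2^{-j}r$ and $j\ge1$. On the $j$-th piece, cut
$Q$ into cubes of side $r_j$ and average \eqref{eq:whitney} over these cubes. This
piece contributes at most $C2^{-j}\omega_L(Q)$ to $\|[f]_{I,Q}\|_p$, and we sum over
$j$. \qed

\subsection{Proof of Proposition~\ref{pr:first}}
Fix $p_\theta<p<\min(p^*(\beta),2)$. For $s\in[0,1]$, put
$f_L(s,y)=(D^\star-D^\cU)(L^2s,Ly)$, and let $R_L=L^\theta R(L\,\cdot)$. We must
show that
\begin{equation}\label{eq:goal}
\int_0^1\!\iint f_L(s,x)f_L(s,y)R_L(x-y)\dd x\dd y\dd s\to0
\quad\text{in probability}.
\end{equation}
The integrals $\int|D^\cU|\dd y$ and $\int|D^h|\dd y$ are at most $\int|g_L|$. The
integral $\int|D^u|\dd y$ is at most $\int|g_L|M_s$, which is a positive martingale
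with mean $\int|g_L|$. Hence
\begin{equation}\label{eq:tight}
\sup_s\int|f_L(s,y)|\dd y\quad\text{is tight}.
\end{equation}

Let $\chi:\R^d\to[0,1]$ be continuous, equal to $0$ near the origin and to $1$
outside the unit ball. By Proposition~\ref{pr:upper}, the contribution of
$R_L(1-\chi(\cdot/\delta))$ to \eqref{eq:goal} is $O(\delta^{2\kappa})$ in
$L^{p/2}$, uniformly for large $L$. The remaining kernel $R_L\chi(\cdot/\delta)$
converges uniformly to a function in $C_0(\R^d)$. By \eqref{eq:tight}, we may
replace it by a fixed Schwartz function. We then pass to Fourier variables. By
\eqref{eq:tight} and bounded convergence, it remains to prove that
\begin{equation}\label{eq:fourier}
\int e^{\mathrm ik\cdot y}f_L(s',y)\dd y\to0\quad\text{in probability}
\end{equation}
for fixed $s'\in(0,1)$ and $k\in\R^d$.

Let $s=s'L^2$, $\varphi(y)=e^{\mathrm ik\cdot y/L}$ and
$Y(x)=\int\varphi(y)u(s,y)U_{s,t}(y,x)\dd y$. For $\star=u,h,\cU$, the integral
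$\int\varphi(y)D^\star(s,y)\dd y$ is the integral of $g_L(x)$ against
\[
\E[Y(x)\mid\cF_s],\qquad\E[Y(x)/u(t,x)\mid\cF_s],\qquad P_{t-s}\varphi(x),
\]
respectively. By \eqref{eq:smooth}, $M_s(x)\to1$ in $L^p$, and $1/u$ has bounded
moments. So \eqref{eq:fourier} follows once we show that
\begin{equation}\label{eq:qclt}
\sup_x\|Y(x)-u(t,x)P_{t-s}\varphi(x)\|_p\to0 .
\end{equation}

This is a form of the diffusivity of polymers in weak disorder \cite{CY}, and it
has a short proof here. By time reversal and translation, the norm in
\eqref{eq:qclt} equals $\|N_t\|_p$, where
\[
N_r=\rE\big[e_r(B)\big(\varphi(B_{t-s})-\rE\varphi(B_{t-s})\big)\big].
\]
Since $R\ge0$, the real and imaginary parts of $N$ are martingales whose quadratic
variations have increments at most $4\dd\langle W\rangle$. Thus
\[
\|N_t-N_r\|_p\le C\big\|(\langle W\rangle_\infty-\langle W\rangle_r)^{1/2}\big\|_p ,
\]
which tends to zero as $r\to\infty$, uniformly in $L$. For fixed $r$, the
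conditional mean of $\varphi(B_{t-s})-\rE\varphi(B_{t-s})$ given $B|_{[0,r]}$ is
bounded and tends to zero as $L\to\infty$. Hence $\|N_r\|_p\to0$, which proves
\eqref{eq:qclt}. \qed

\subsection{Proof of Proposition~\ref{pr:lower}}
Choose $a<a'<a''<(d+2)/p^*(\beta)$. Put
\[
\Gamma(s,y)=e^{-2|y|^2/L^2}\1_{[0,L^2/2]}(s).
\]
We first show that $\cE(u\Gamma)\ge L^{a'}$ with probability tending to one.

Let $(s,z)$ be in the range of Proposition~\ref{pr:peaks}. The martingale
$r\mapsto P_{s+1-r}u_r(z)$, $0\le r\le s$, starts at $1$ and ends at $P_1u_s(z)$.
For large $L$ we have $1\le s+1-r\le L^2/8$, so $G_{s+1-r}(y-z)\le C\Gamma(r,y)$.
Its quadratic variation is therefore at most $C\cE(u\Gamma)^2$. The exponential
martingale inequality gives
\[
\Prob\big(P_1u_s(z)\ge L^{a''},\ \cE(u\Gamma)\le L^{a'}\big)
\le\exp\big(-cL^{2(a''-a')}\big).
\]
There are at most $CL^{d+2}$ pairs $(s,z)$. By Propositions~\ref{pr:growth}
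and~\ref{pr:peaks}, with probability tending to one, at least one of them has
$P_1u_s(z)\ge L^{a''}$. This proves the claim.

For $x$ in the support of $g_L$, we have $G_{t-s}(x-y)\ge cL^{-d}\Gamma(s,y)$. Hence
$D^u\ge cu\Gamma$. By Lemma~\ref{le:twosided} and the Cauchy--Schwarz inequality,
\[
D^h\ge cu\Gamma\,L^{-d}\int\frac{g_L}{M_s}\ge\frac{cu\Gamma}{K_L},\qquad
K_L=\sup_{s\le t}L^{-d}\int g_LM_s ,
\]
and $K_L$ is tight by Doob's inequality. Thus $L^{-a}\cE(D^\star)\to\infty$ in
probability for $\star\in\{u,h\}$.

Finally, a continuous martingale $N$ started from $0$ satisfies
$\lambda\,\Prob(\langle N\rangle_t\ge\lambda^2)\le2\,\E|N_t|$, as one sees by
stopping when $|N|$ reaches $\lambda$. We apply this to the martingale with
terminal value $L^dX_L^\star$ and obtain $L^{d-a}\,\E|X_L^\star|\to\infty$. \qed

\begin{thebibliography}{99}
\footnotesize

\bibitem{BT} Q.~Berger and F.~L. Toninelli, On the critical point of the random
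walk pinning model in dimension $d=3$, \emph{Electron. J. Probab.} 15 (2010).

\bibitem{Bi} M.~Birkner, A condition for weak disorder for directed polymers in
random environment, \emph{Electron. Commun. Probab.} 9 (2004).

\bibitem{BS} M.~Birkner and R.~Sun, Disorder relevance for the random walk pinning
model in dimension 3, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011).

\bibitem{CRW} J.~Cao, G.~Rang and J.~Wu, Disorder thresholds and free energy of
Brownian directed polymers with product and radial spatial correlations,
arXiv:2608.29501.

\bibitem{CH} P.~Carmona and Y.~Hu, Strong disorder implies strong localization for
directed polymers in a random environment, \emph{ALEA} 2 (2006).

\bibitem{CY} F.~Comets and N.~Yoshida, Directed polymers in random environment are
diffusive at weak disorder, \emph{Ann. Probab.} 34 (2006).

\bibitem{CNN} C.~Cosco, S.~Nakajima and M.~Nakashima, Law of large numbers and
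fluctuations in the sub-critical and $L^2$ regions for SHE and KPZ equation in
dimension $d\ge3$, \emph{Stochastic Process. Appl.} 151 (2022).

\bibitem{DGRZ} A.~Dunlap, Y.~Gu, L.~Ryzhik and O.~Zeitouni, Fluctuations of the
solutions to the KPZ equation in dimensions three and higher, \emph{Probab. Theory
Related Fields} 176 (2020).

\bibitem{Eh} A.~Ehrhard, Sym\'etrisation dans l'espace de Gauss, \emph{Math.
Scand.} 53 (1983).

\bibitem{GHL1} L.~Gerolla, M.~Hairer and X.-M. Li, Fluctuations of stochastic PDEs
with long-range correlations, arXiv:2303.09811.

\bibitem{GHL2} L.~Gerolla, M.~Hairer and X.-M. Li, Scaling limit of the KPZ
equation with non-integrable spatial correlations, arXiv:2407.13215.

\bibitem{GLT} G.~Giacomin, H.~Lacoin and F.~L. Toninelli, Marginal relevance of
disorder for pinning models, \emph{Comm. Pure Appl. Math.} 63 (2010).

\bibitem{GRZ} Y.~Gu, L.~Ryzhik and O.~Zeitouni, The Edwards--Wilkinson limit of the
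random heat equation in dimensions three and higher, \emph{Comm. Math. Phys.} 363
(2018).

\bibitem{HXX} J.~Hong, J.~Xiong and W.~Xu, A phase transition and critical
persistence for superprocesses in random environments, arXiv:2611.36845.

\bibitem{J1} S.~Junk, Fluctuations of partition functions of directed polymers in
weak disorder beyond the $L^2$-phase, \emph{Ann. Probab.} 53 (2025).

\bibitem{J2} S.~Junk, Local limit theorem for directed polymers beyond the
$L^2$-phase, arXiv:2307.05097.

\bibitem{JL1} S.~Junk and H.~Lacoin, Strong disorder and very strong disorder are
equivalent for directed polymers, arXiv:2402.02562.

\bibitem{JL2} S.~Junk and H.~Lacoin, The tail distribution of the partition
function for directed polymers in the weak disorder phase, arXiv:2405.04335.

\bibitem{JL3} S.~Junk and H.~Lacoin, Coincidence of critical points for directed
polymers for general environments and random walks, \emph{Orbita Math.}

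\bibitem{Ka} J.-P. Kahane, Sur le chaos multiplicatif, \emph{Ann. Sci. Math.
Qu\'ebec} 9 (1985).

\bibitem{La} H.~Lacoin, Influence of spatial correlation for directed polymers,
\emph{Ann. Probab.} 39 (2011).

\bibitem{LX} Z.~Liu and Z.~Xie, Moments comparison inequalities for critical 2d
stochastic heat flow, polymers and GMC, arXiv:2609.12820.

\bibitem{LZ} D.~Lygkonis and N.~Zygouras, Edwards--Wilkinson fluctuations for the
directed polymer in the full $L^2$-regime for dimensions $d\ge3$, \emph{Ann. Inst.
Henri Poincar\'e Probab. Stat.} 58 (2022).

\bibitem{MU} J.~Magnen and J.~Unterberger, The scaling limit of the KPZ equation in
space dimension 3 and higher, \emph{J. Stat. Phys.} 171 (2018).

\bibitem{MT} C.~Mueller and R.~Tribe, A singular parabolic Anderson model,
\emph{Electron. J. Probab.} 9 (2004).

\bibitem{Nu} D.~Nualart, \emph{The Malliavin Calculus and Related Topics}, second
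edition, Springer, 2006.

\bibitem{PV} G.~Paouris and P.~Valettas, A Gaussian small deviation inequality for
convex functions, \emph{Ann. Probab.} 46 (2018).

\end{thebibliography}

\end{document}
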